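\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\hS}{\hat{\Sigma}}
\newcommand{\hQ}{\hat{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Incomplete Symmetrized $M$-Estimators of Scatter\\ in Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetrized estimators of scatter use all pairwise differences of $n$ observations in $\R^q$. For fixed $q$, D\"umbgen and Nordhausen showed that keeping only $nd$ cyclically chosen pairs changes the estimator by $o_p(n^{-1/2})$ if $d\to\infty$. For smooth $M$-estimators we prove a finite-sample bound of order $\sqrt{q/(nd)}+q/n$ in spectral norm. It holds for every balanced choice of pairs, with dimension-free constants in standard models. Thus asymptotic equivalence persists for $q=o(n)$, and we show that this range is sharp for cyclic pairs. The bound extends to averages over $d\to\infty$ random permutations, which answers a question of the same authors. If $q$ is a small multiple of $n$, equivalence is restored by pooling the differences from $d\gg\log q$ random permutations.
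\end{abstract}

\paragraph{AMS subject classifications:} 62H12, 60E15.

\paragraph{Key words:} High dimension, incomplete $U$-statistic, linear expansion, Tyler's estimator.

\section{Introduction}

Scatter matrices computed from pairwise differences need no estimate of location, and their population versions are block-diagonal when the observations consist of independent subvectors. This makes them useful for independent component analysis and related methods; see D\"umbgen (1998) and Sirki\"a et al.\ (2007). Let $X_1,\dots,X_n$ be independent with distribution $P$ on $\R^q$, where $n\ge3$ and $q\ge2$, and let $Q$ be the distribution of $X_1-X_2$. Put $\delta^{\rm s}_z:=(\delta_z+\delta_{-z})/2$. For a functional of scatter $\bSigma(\cdot)$, the complete estimator and its cheaper cyclic version are
\[
 \hS_*:=\bSigma\Bigl(\binom n2^{-1}\sum_{i<j}\delta^{\rm s}_{X_i-X_j}\Bigr),
 \qquad
 \hS_{n,d}:=\bSigma\Bigl(\frac1{nd}\sum_{i=1}^n\sum_{j=i+1}^{i+d}\delta^{\rm s}_{X_i-X_j}\Bigr),
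\]
with indices modulo $n$ and $1\le d\le(n-1)/2$; see Miettinen et al.\ (2016).

For fixed $P$, D\"umbgen and Nordhausen (2024), cited as DN below, expand both estimators with remainder $o_p(n^{-1/2})$. They conclude that $\hS_{n,d}-\hS_*=o_p(n^{-1/2})$ if $d\to\infty$. They also study the average $\hS^{\rm av}_d$ of $d$ versions of $\hS_{n,1}$, each computed after a random permutation of the data. For this estimator they treat fixed $d$ and leave the case $d\to\infty$ open.

Here we quantify these approximations and determine how fast the dimension may grow. After standardizing to $\bSigma(Q)=I$, our main result gives, with high probability,
\[
 \|\hS_{n,d}-\hS_*\|\ \le\ C\Bigl(\sqrt{\frac q{nd}}+\frac qn\Bigr)
\]
in spectral norm. The same bound holds for any other balanced set of $nd$ pairs and for $\hS^{\rm av}_d$. For Tyler's functional and elliptical $P$, the constant is universal and no moments are needed. The natural scale of the estimation error is $\sqrt{q/n}$, so the approximation error is negligible if $d\to\infty$ and $q=o(n)$.

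The condition $q=o(n)$ cannot be relaxed. For Gaussian data with $q/n$ tending to a small positive number, $\hS_{n,d}$ stays away from $\hS_*$ even if it uses $99\%$ of all pairs. In that setting a design works if and only if the nontrivial eigenvalues of its normalized adjacency matrix tend to zero. We also give two bounds without the term $q/n$, one in Frobenius norm and one for a randomized design.

The closest earlier work in growing dimension is D\"umbgen (1998). For Tyler's functional, including the complete symmetrized estimator, he obtained the rate $\sqrt{q/n}$ as $q/n\to0$ from a linear expansion that is uniform in $q$. Our perturbation argument follows that strategy. For independent elliptical vectors with known center, Lau and Ramachandran (2025) proved the optimal finite-sample rate, improving on Franks and Moitra (2020). Zhang et al.\ (2016) and Romanov et al.\ (2023) compare $M$-estimators with the sample covariance matrix. These papers do not compare complete with incomplete estimators, and bounds on the two estimation errors would give only the order $\sqrt{q/n}$ for their difference.

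To get below that order we need moments of order $q$ of degenerate incomplete $U$-statistics. The inequalities of Gin\'e et al.\ (2000) contain terms which grow too quickly with the order of the moment for this purpose. Maurer (2022) treats bounded kernels, and Ke (2026) treats non-degenerate kernels on arbitrary graphs. Lemma~\ref{lem:degenerate} supplies an inequality for degenerate, sub-exponential kernels on arbitrary weighted graphs.

Section~\ref{sec:functionals} introduces the functionals and designs. The results are stated in Section~\ref{sec:results}, and Section~\ref{sec:examples} lists models with dimension-free constants. Proofs are in Section~\ref{sec:proofs}, apart from two moment inequalities in Appendix~\ref{sec:aux}.

\section{Functionals of Scatter}
\label{sec:functionals}

We write $|y|$ for the Euclidean norm of a vector, and $\|A\|$, $\|A\|_F$, $\|A\|_1$ for the spectral, Frobenius and nuclear norms of a matrix. Symmetric matrices carry the inner product $\langle A,A'\rangle=\tr(AA')$. For a linear map $T$ on symmetric matrices, $\|T\|:=\sup_{\|A\|\le1}\|T(A)\|$. For a random number or matrix $Z$, $\|Z\|_{L^p}:=(\Ex\|Z\|^p)^{1/p}$.

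\subsection{Estimating equations}

For a distribution $Q'$ on $\R^q$, consider the equation
\begin{equation}\label{eq:Psi}
 \int\Psi(\Sigma,y)\,Q'(dy)=0,\qquad
 \Psi(\Sigma,y):=\chi(\Sigma,y)\,\Sigma-\omega(y^\top\Sigma^{-1}y)\,yy^\top .
\end{equation}
If it has exactly one positive definite solution, we denote it by $\bSigma(Q')$ and call it well-defined. Put $\psi(s):=s\omega(s)$. We treat three cases.

\paragraph{(T) Tyler's (1987) functional.}
Here $\omega(s)=q/s$ and $\chi(\Sigma,y)=\det(\Sigma)^{1/q}$, and $P$ has no atoms. Multiplying \eqref{eq:Psi} by $\Sigma^{-1}$ and taking traces shows that solutions have determinant one.

\paragraph{(M) Smooth $M$-functionals.}
Here $\chi\equiv1$, and $\omega:[0,\infty)\to(0,\infty)$ is twice continuously differentiable with $\psi'>0$, $q<\psi(\infty)<\infty$ and
\begin{equation}\label{eq:B}
 s|\omega'(s)|+s^2|\omega''(s)|\ \le\ B\,\omega(s)
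\end{equation}
for some constant $B$. In the notation of DN, $\omega=\rho'$. We ask for one more derivative than they do, and for \eqref{eq:B}.

\paragraph{(S) Student functionals.}
The choice $\omega(s)=(\nu+q)/(\nu+s)$ with $\nu>0$ falls under (M). In high dimension it is better to take $\chi(\Sigma,y)=\omega(y^\top\Sigma^{-1}y)$, as in Kent et al.\ (1994). The solutions are unchanged, because the two versions of $\Psi$ are related by the invertible linear transformation
\begin{equation}\label{eq:SM}
 \Psi_{\rm S}=\Psi_{\rm M}+\nu^{-1}\tr(\Sigma^{-1}\Psi_{\rm M})\,\Sigma .
\end{equation}
In cases (T) and (S), \eqref{eq:B} holds with $B=3$.

\subsection{Standardization and two constants}

We assume that $\bSigma(Q)$ is well-defined. This holds, for instance, if $P$ gives no mass to hyperplanes (D\"umbgen et al., 2015). By equivariance we replace $X_i$ with $\bSigma(Q)^{-1/2}X_i$, so that
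\[
 \bSigma(Q)=I .
\]
In the original coordinates, each error matrix $A$ below is to be read as $\bSigma(Q)^{-1/2}A\,\bSigma(Q)^{-1/2}$.

Let $Y\sim Q$, and let $D$ denote differentiation with respect to $\Sigma$. Define
\[
 e_v(y):=\chi(I,y)+\omega(|y|^2)(v^\top y)^2,\qquad L(A):=\Ex\,D\Psi(I,Y)[A],
\]
so that $\Ex e_v(Y)=2$ for unit vectors $v$. Our bounds depend on $P$ only through
\[
 K:=\sup_{|v|=1}\ \sup_{p\ge1}\ p^{-1}\|e_v(Y)\|_{L^p}
 \qquad\text{and}\qquad
 \Lambda:=\max(1,\|L^{-1}\|).
\]

\begin{Proposition}\label{prop:basic}
The constants $K$ and $\Lambda$ are finite. Moreover, if \eqref{eq:Psi} has an isolated solution, then it has no other solution.
\end{Proposition}

Unless stated otherwise, $c$ and $C$ are positive constants which depend only on upper bounds for $B$, $K$ and $\Lambda$. Their values may change from line to line.

\subsection{Balanced designs}

A \emph{balanced design} is a symmetric $n\times n$ matrix $w$ with nonnegative entries, zero diagonal and all row sums equal to $2/n$. It does not depend on the data. We put
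\[
 \hQ_w:=\sum_{i<j}w_{ij}\,\delta^{\rm s}_{X_i-X_j},\qquad
 \hS_w:=\bSigma(\hQ_w),\qquad
 |w|^2:=\sum_{i<j}w_{ij}^2 .
\]
The complete design $w^*$ has $w^*_{ij}=\binom n2^{-1}$ for $i\ne j$, and we abbreviate a subscript $w^*$ to $*$. A design \emph{of order $d$} puts weight $1/(nd)$ on the edges of a $2d$-regular graph. The cyclic design is an example. Every such design satisfies $|w-w^*|^2\le1/(nd)$.

Now let $w^{(1)},\dots,w^{(d)}$ be obtained from the cyclic design of order one by independent, uniformly random relabelings of the indices, and let $\bar w$ be their mean. The \emph{averaged} and \emph{pooled} estimators are
\[
 \hS^{\rm av}_d:=d^{-1}\sum_{\ell=1}^d\hS_{w^{(\ell)}}
 \qquad\text{and}\qquad
 \hS^{\rm pool}_d:=\hS_{\bar w}.
\]
Since the $w^{(\ell)}$ are independent with mean $w^*$,
\begin{equation}\label{eq:wbar}
 \Ex|\bar w-w^*|^2\ \le\ 1/(nd).
\end{equation}

\section{Expansions and Error Bounds}
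\label{sec:results}

Let $\hat P_n$ be the empirical distribution of the $X_i$, and let $J(y):=-L^{-1}(\Psi(I,y))$, with $J(0):=0$ in case (T). As in DN, put
\[
 H_1(x):=\Ex J(x-X_1),\qquad H_2(x,x'):=J(x-x')-H_1(x)-H_1(x'),
\]
and let $M_w:=\sum_{i<j}w_{ij}H_2(X_i,X_j)$.

\begin{Theorem}\label{thm:main}
Let $w$ be a balanced design and $q\le p\le cn$. With probability at least $1-5e^{-p}$, the estimators $\hS_w$ and $\hS_*$ are well-defined, and
\begin{align}
 \|\hS_w-I\|&\le C\sqrt{p/n},\label{eq:main1}\\
 \Bigl\|\hS_w-I-2\int H_1\,d\hat P_n-M_w\Bigr\|&\le C\,p/n,\label{eq:main2}\\
 \|\hS_w-\hS_*\|&\le C\bigl(\sqrt p\,|w-w^*|+p/n\bigr).\label{eq:main3}
\end{align}
\end{Theorem}

For fixed $P$, \eqref{eq:main2} sharpens the remainder in the expansions of DN from $o_p(n^{-1/2})$ to $O_p(n^{-1})$, uniformly in the design. For Tyler's functional and $w=w^*$, the first two inequalities are finite-sample counterparts of results of D\"umbgen (1998). The main point is \eqref{eq:main3}. It also holds for averages.

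\begin{Theorem}\label{thm:average}
Let $w$ be the mean of arbitrary balanced designs $w^{(1)},\dots,w^{(d)}$, and let $q\le p\le cn$. With probability at least $1-4e^{-p}-de^{-cn}$, inequalities \eqref{eq:main1}--\eqref{eq:main3} hold with $d^{-1}\sum_\ell\hS_{w^{(\ell)}}$ in place of $\hS_w$. The constants do not depend on $d$.
\end{Theorem}

In the following statements $n\to\infty$, and $d$ may depend on $n$.

\begin{Corollary}\label{cor}
{\rm(a)} Let $q$, $P$ and the functional depend on $n$, with $B,K,\Lambda$ bounded and $q=o(n)$. Let $\check\Sigma$ be either $\hS_w$ for a design of order $d$, or $\hS^{\rm av}_d$ with $\log d=o(n)$. Then
\[
 \|\check\Sigma-\hS_*\|=O_p\bigl(\sqrt{q/(nd)}+q/n\bigr).
\]
This is $o_p(\sqrt{q/n})$ whenever $d\to\infty$.

{\rm(b)} Let $P$ and the functional be fixed, and let $w$ have order $d=o(n)$. Then $\sqrt{nd}\,(\hS_w-\hS_*)$ converges in distribution to a centered Gaussian matrix with the covariance of $H_2(X_1,X_2)$.

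{\rm(c)} Let $P$ be fixed, and let $\bSigma(\cdot)$ be any functional which is differentiable in the sense of DN. That is, it is defined on a weak neighborhood of $Q$, and
\[
 \bSigma(Q')=\bSigma(Q)+\int J\,dQ'+o\Bigl(\Bigl\|\int J\,dQ'\Bigr\|\Bigr)
 \quad\text{as } Q'\to Q \text{ weakly},
\]
for some bounded, measurable, even $J$ with $\int J\,dQ=0$. If $d\to\infty$ and $\log d=o(n)$, then $\hS^{\rm av}_d-\hS_*=o_p(n^{-1/2})$.
\end{Corollary}

Parts (a) and (c) answer the question raised after Theorem~3 of DN for every subexponential number of permutations.

Next we let $q$ be proportional to $n$. The matrix $W:=nw/2$ is doubly stochastic. Let $\lambda(w)$ be the largest modulus of its eigenvalues on the orthogonal complement of $\mathbf 1=(1,\dots,1)^\top$.

\begin{Theorem}\label{thm:sharp}
There are universal constants $\gamma_0,c,C>0$ with the following property. Consider Tyler's functional and Gaussian $P$, with $q/n\to\gamma\in(0,\gamma_0]$. For any sequence of balanced designs,
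\[
 c\gamma\,\lambda(w)-o_p(1)\ \le\ \|\hS_w-\hS_*\|\ \le\ C\lambda(w)+o_p(1).
\]
In particular, if $1\le d\le\theta n$ for a fixed $\theta\in(0,1/2)$, then
\[
 \|\hS_{n,d}-\hS_*\|\ \ge\ c\gamma\,\frac{\sin(2\pi\theta)}{2\pi\theta}-o_p(1).
\]
\end{Theorem}

So the term $p/n$ in \eqref{eq:main3} cannot be dropped, and the range $q=o(n)$ in Corollary~\ref{cor}(a) is optimal. The obstruction disappears if one changes the norm or randomizes the design.

\begin{Theorem}\label{thm:proportional}
Let $q\le cn$. Each of the following bounds holds for some event $\EE$ of probability at least $1-2e^{-cn}$ on which the two estimators are well-defined.

{\rm(a)} In cases {\rm(T)} and {\rm(M)}, for every balanced design $w$,
\[
 \Ex\bigl(1_\EE\|\hS_w-\hS_*\|_F^2\bigr)\ \le\ Cq^2|w-w^*|^2 .
\]

{\rm(b)} In all three cases, for every $d\ge1$,
\[
 \Ex\bigl(1_\EE\|\hS^{\rm pool}_d-\hS_*\|\bigr)\ \le\ C\sqrt{\frac{q\log q}{nd}} .
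\]
\end{Theorem}

In Frobenius norm the scale of the estimation error is $q/\sqrt n$. By part (a), the approximation error of a design of order $d$ is smaller by a factor $d^{-1/2}$ throughout the range $q\le cn$. By part (b), pooling achieves equivalence in spectral norm if $d/\log q\to\infty$. We do not claim that this logarithm is necessary.

\section{Examples}
\label{sec:examples}

\begin{Proposition}\label{prop:examples}
Let $\mu\in\R^q$, and let $A_0$ be a nonsingular matrix.

{\rm(a)} In case {\rm(T)}, $K\le3$ and $\Lambda\le3$ for every elliptical distribution without atoms.

{\rm(b)} Consider case {\rm(S)} with fixed $\nu$. Let $X_1=\mu+RA_0G$, where $G$ is standard Gaussian and $R>0$ is independent of $G$. Suppose that $R$ has a fixed distribution with $\Ex\exp(a/R^2)<\infty$ for some $a>0$. Then $K$ and $\Lambda$ are bounded in $q$.

{\rm(c)} Consider case {\rm(T)}. Let $X_1=\mu+A_0V$, where $V$ has independent, atomless components with mean zero, variance one and $\|V_k\|_{L^p}\le b\sqrt p$ for all $p\ge1$. Then $K,\Lambda\le C(b)$ for $q\ge q_0(b)$.
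\end{Proposition}

Part (b) covers Gaussian and multivariate $t$ data, including Cauchy data. Part (c) is the independent component model with sub-Gaussian sources. For heavier-tailed sources the theorems still apply, but we have not shown that their constants are dimension-free.

\section{Proofs}
\label{sec:proofs}

We write $U:=Y/|Y|$, with $U:=0$ if $Y=0$.

\begin{proof}[\bf Proof of Proposition~\ref{prop:basic}]
The functions $e_v$ are uniformly bounded, so $K<\infty$. By \eqref{eq:SM}, the other claims need only be proved in cases (T) and (M).

Put $s:=|Y|^2$. From $\Ex[\psi(s)UU^\top]=I$ and $s^2\omega'=s\psi'-\psi$ we get
\begin{align*}
 \langle A,L(A)\rangle={}&\Ex\bigl[\psi(s)\bigl(|AU|^2-(U^\top AU)^2\bigr)\bigr]\\
 &+\Ex\bigl[s\psi'(s)(U^\top AU)^2\bigr]+1_{\rm(T)}\,q^{-1}(\tr A)^2 .
\end{align*}
All three terms are nonnegative. Suppose that they vanish. In case (M), $AU=0$ almost surely, so $A=0$. In case (T), $\tr A=0$ and $U$ is almost surely an eigenvector of $A$. Then $\exp(A)$ solves \eqref{eq:Psi} for $Q$, and uniqueness gives $A=0$. Hence $L$ is invertible.

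Let $\rho'=\omega$. The solutions of \eqref{eq:Psi} are the critical points, with determinant one in case (T), of
\[
 \Sigma\mapsto\int\bigl[\rho(y^\top\Sigma^{-1}y)-\rho(|y|^2)\bigr]\,Q'(dy)+\log\det\Sigma .
\]
This function is convex along the curves $t\mapsto\Sigma^{1/2}\exp(tA)\Sigma^{1/2}$ (D\"umbgen et al., 2015). So its critical points are minimizers, and any two solutions are joined by a curve of solutions.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:main} and \ref{thm:average}]
Fix a $1/4$-net $\NN$ of the unit sphere with at most $9^q$ points. Then $\|A\|\le2\max_{v\in\NN}|v^\top Av|$ for symmetric $A$ (Vershynin, 2018, Chapter~4). For any random variables $\xi_v$,
\begin{equation}\label{eq:net}
 \bigl\|\max_{v\in\NN}|\xi_v|\bigr\|_{L^p}\le9\max_{v\in\NN}\|\xi_v\|_{L^p}
 \qquad\text{if } p\ge q .
\end{equation}
Put $F_w(\Sigma):=\int\Psi(\Sigma,y)\,\hQ_w(dy)$.

\textbf{Step 1: Derivatives.}
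Let $\|\Sigma-I\|\le1/2$. Then $y^\top\Sigma^{-1}y$ lies between $|y|^2/2$ and $2|y|^2$. Its first two derivatives in directions of norm at most one are bounded by $16|y|^2$. By \eqref{eq:B} and the chain rule, $\omega(y^\top\Sigma^{-1}y)$ and its first two derivatives are bounded by $C\omega(|y|^2)$. The first two derivatives of $q^{-1}\log\det\Sigma$ are bounded by $4$. Hence in all three cases,
\begin{equation}\label{eq:envelope}
 \bigl|v^\top D^k\Psi(\Sigma,y)[A_1,\dots,A_k]\,v\bigr|\le Ce_v(y)
\end{equation}
for $k=0,1,2$, $|v|=1$ and $\|A_j\|\le1$.

\textbf{Step 2: Random fluctuations.}
Define
\[
 Z_w:=\|F_w(I)\|+\|DF_w(I)-L\|+\max_{v\in\NN}\Bigl|\int e_v\,d(\hQ_w-Q)\Bigr| .
\]
Let $N_v(y)$ be the symmetric matrix with $\langle N_v(y),A\rangle=v^\top D\Psi(I,y)[A]v$. The nuclear norm is dual to the spectral norm. So $\|N_v(y)\|_1\le Ce_v(y)$ by \eqref{eq:envelope}, and
\[
 \|DF_w(I)-L\|\le2\max_{v\in\NN}\Bigl\|\int N_v\,d(\hQ_w-Q)\Bigr\|_1 .
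\]
Apply Lemma~\ref{lem:linear} to $v^\top\Psi(I,\cdot)v$, $N_v$ and $e_v$, and use \eqref{eq:net}. This gives
\begin{equation}\label{eq:Z}
 \|Z_w\|_{L^p}\le C\sqrt{p/n}\qquad\text{for } q\le p\le n .
\end{equation}
Furthermore, $\int e_v\,d\hQ_w\le2+Z_w$ for $v\in\NN$. By \eqref{eq:envelope} there is a constant $C_1\ge1$ such that, for $\Sigma$, $k$ and $A_j$ as in Step~1,
\begin{equation}\label{eq:C1}
 \|D^kF_w(\Sigma)[A_1,\dots,A_k]\|\le C_1(1+Z_w)/2 .
\end{equation}

\textbf{Step 3: Solving the equation.}
Put
\[
 r:=\frac1{4\Lambda C_1},\qquad
 \BB:=\{\Sigma:\|\Sigma-I\|\le r\},\qquad
 \EE_w:=\Bigl\{Z_w\le\frac r{4\Lambda}\Bigr\}.
\]
If $c\le1/2$ is small enough and $q\le cn$, then \eqref{eq:Z} with $p=cn$ and Markov's inequality give $\Pr(\EE_w)\ge1-e^{-cn}$. On $\EE_w$, for $\Sigma\in\BB$,
\begin{equation}\label{eq:DF}
 \|DF_w(\Sigma)-L\|\le Z_w+C_1\|\Sigma-I\|\le1/(2\Lambda).
\end{equation}
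Thus $\Sigma\mapsto\Sigma-L^{-1}(F_w(\Sigma))$ has Lipschitz constant $1/2$ on $\BB$. It moves $I$ by at most $r/4$, so it maps $\BB$ into itself. Its unique fixed point is within $r/2$ of $I$. By Proposition~\ref{prop:basic}, $\hS_w$ is well-defined and equals this point. The contraction property and \eqref{eq:C1} yield
\begin{equation}\label{eq:stable}
 (2\Lambda)^{-1}\|\Sigma-\hS_w\|\le\|F_w(\Sigma)\|\le C_1\|\Sigma-\hS_w\|
 \qquad\text{for }\Sigma\in\BB .
\end{equation}
In particular, $\|\hS_w-I\|\le2\Lambda Z_w$. Integrating \eqref{eq:DF} along the segment from $I$ to $\hS_w$ gives
\[
 \|\hS_w-I+L^{-1}(F_w(I))\|\le CZ_w^2 .
\]
Since the rows of $w$ sum to $2/n$,
\[
 -L^{-1}(F_w(I))=\int J\,d\hQ_w=2\int H_1\,d\hat P_n+M_w .
\]

\textbf{Step 4: The degenerate part.}
For $v\in\NN$, the kernel $h_v:=v^\top L(H_2)v$ is the degenerate part in the Hoeffding decomposition of the centered kernel $-v^\top\Psi(I,x-x')v$. Hence $\|h_v(X_1,X_2)\|_{L^p}\le3Kp$ for all $p\ge1$. The absolute row sums of $w-w^*$ are at most $4/n$. Lemma~\ref{lem:degenerate} and \eqref{eq:net} therefore give
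\begin{equation}\label{eq:M}
 \|M_w-M_*\|_{L^p}\le C\bigl(\sqrt p\,|w-w^*|+p/n\bigr)\qquad\text{for } p\ge q .
\end{equation}

\textbf{Step 5: Conclusion.}
In the setting of Theorem~\ref{thm:average}, write $Z_\ell:=Z_{w^{(\ell)}}$. Note that $M_w$ is linear in $w$. On $\EE_*\cap\bigcap_\ell\EE_{w^{(\ell)}}$, Step~3 bounds the three left-hand sides by
\[
 \frac Cd\sum_\ell Z_\ell,\qquad
 \frac Cd\sum_\ell Z_\ell^2,\qquad
 \|M_w-M_*\|+CZ_*^2+\frac Cd\sum_\ell Z_\ell^2 .
\]
By Minkowski's inequality, \eqref{eq:M}, and \eqref{eq:Z} with $2p$ in place of $p$, the $L^p$-norms of these variables are bounded by the right-hand sides of \eqref{eq:main1}--\eqref{eq:main3}. Each variable exceeds $e$ times its $L^p$-norm with probability at most $e^{-p}$. The total exceptional probability is at most $3e^{-p}+(d+1)e^{-cn}$. This proves Theorem~\ref{thm:average}, and Theorem~\ref{thm:main} is the case $d=1$.
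\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
(a) Take $p$ to be a large constant multiple of $q$. For $\hS^{\rm av}_d$, condition on the permutations and use \eqref{eq:wbar}.

(b) The variables $H_2(X_i,X_j)$, $i<j$, are bounded, centered and uncorrelated, so $M_*=O_p(1/n)$. By \eqref{eq:main2}, $\hS_w-\hS_*=M_w+O_p(1/n)$, and $\sqrt{nd}/n\to0$.

Fix $A$ such that $h:=\langle A,H_2\rangle$ has variance $\sigma^2>0$. Let $S$ be the sum of $h(X_i,X_j)$ over the $nd$ edges. By de Jong (1987, Theorem~2.1), such a degenerate sum is asymptotically normal if the edges at any one vertex carry a vanishing share of its variance and its standardized fourth moment tends to $3$. That share is $2/n$. In $\Ex S^4$, there are $O(nd^3)$ connected quadruples of edges. Any other quadruple contributes only if it consists of two disjoint edges, each taken twice. Thus $\Ex S^4=3(nd)^2\sigma^4+O(nd^3)$, and the claim follows from $d=o(n)$ and the Cram\'er--Wold device.

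(c) Fix $\epsilon>0$. There are $\delta>0$ and finitely many bounded continuous functions $f_k$ such that the remainder is at most $\epsilon\|\int J\,dQ'\|$ whenever $\max_k|\int f_k\,d(Q'-Q)|<\delta$. Apply Lemma~\ref{lem:linear} to the even parts of the $f_k$, with $p$ a small multiple of $n$. It shows that each of $\hQ_*,\hQ_{w^{(1)}},\dots,\hQ_{w^{(d)}}$ violates this condition with probability exponentially small in $n$. So, with probability tending to one,
\[
 \|\hS^{\rm av}_d-\hS_*\|\le\|M_{\bar w}-M_*\|
 +\epsilon\Bigl\|\int J\,d\hQ_*\Bigr\|+\frac\epsilon d\sum_\ell\Bigl\|\int J\,d\hQ_{w^{(\ell)}}\Bigr\| .
\]
By \eqref{eq:wbar} and Lemma~\ref{lem:linear}, the right-hand side has expectation at most $C(d^{-1/2}+\epsilon)n^{-1/2}$, where $C$ depends only on $J$ and $q$. Since $\epsilon$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
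As in Zhang et al.\ (2016), we compare with a sample covariance matrix. We may take $P$ standard Gaussian. By Proposition~\ref{prop:examples}(a), the constants in Step~3 above can be chosen universal.

Let $\mathbf X$ be the centered $n\times q$ data matrix, $S:=\mathbf X^\top\mathbf X/(n-1)$ and $\tau:=\det(S)^{1/q}$. Up to $o_p(1)$, the eigenvalues of $S$ lie between $(1-\sqrt\gamma)^2$ and $(1+\sqrt\gamma)^2$ (Davidson and Szarek, 2001). For small $\gamma_0$, we therefore have $S/\tau\in\BB$ and $\tau,\|S\|\in[1/2,2]$, and $\EE_w\cap\EE_*$ occurs, all with probability tending to one.

The column space of $\mathbf X$ is a uniformly distributed $q$-dimensional subspace of $\mathbf 1^\perp$. Hence for $i\ne j$,
\[
 \frac{(X_i-X_j)^\top S^{-1}(X_i-X_j)}{2(n-1)}\ \sim\ {\rm Beta}\Bigl(\frac q2,\frac{n-1-q}2\Bigr).
\]
By chi-squared tail bounds and a union bound, the numerator equals $2q(1+o_p(1))$ uniformly in $i\ne j$. Also,
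\[
 \frac12\int yy^\top\,\hQ_w(dy)=n^{-1}\mathbf X^\top(I-W)\mathbf X,
\]
and this matrix has norm at most $2\|S\|$. Since the matrices $yy^\top$ are positive semidefinite, it follows that
\[
 \|\tau F_w(S/\tau)-T_w\|=o_p(1),\qquad T_w:=n^{-1}\mathbf X^\top W\mathbf X .
\]
Clearly $\|T_w\|\le\lambda(w)\|S\|$. As $\lambda(w^*)=1/(n-1)$, \eqref{eq:stable} gives $\|\hS_*-S/\tau\|=o_p(1)$. A second application of \eqref{eq:stable} yields
\[
 c\|T_w\|-o_p(1)\le\|\hS_w-\hS_*\|\le C\|T_w\|+o_p(1).
\]
This proves the upper bound.

For the lower bound, take an orthonormal eigenbasis $z_1,\dots,z_{n-1}$ of $W$ on $\mathbf 1^\perp$, with eigenvalues $\lambda_k\in[-1,1]$ and $|\lambda_1|=\lambda(w)$. The vectors $g_k:=\mathbf X^\top z_k$ are independent and standard Gaussian. Moreover $\sum_k\lambda_k=\tr W-1=-1$. With $v:=g_1/|g_1|$,
\[
 v^\top T_wv=\frac{\lambda_1|g_1|^2}n+\frac1n\sum_{k\ge2}\lambda_k(v^\top g_k)^2=\lambda_1\gamma+o_p(1).
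\]

Finally, the cyclic design has the nontrivial eigenvalue
\[
 \frac1d\sum_{k=1}^d\cos(2\pi k/n)=\frac{\sin(2\pi d/n)}{2\pi d/n}+O(1/n),
\]
and $\sin(x)/x$ is decreasing on $(0,\pi]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:proportional}]
Both parts evaluate the incomplete estimating equation at $\hS_*$.

(a) Work on $\EE:=\EE_w\cap\EE_*$. Put $\Delta:=\hS_*^{-1}-\hS_w^{-1}$ and $\Sigma_t:=(\hS_w^{-1}+t\Delta)^{-1}$. Then $\|\Sigma_t-I\|\le r/2$ for $0\le t\le1$, and
\[
 F_w(\hS_*)=-T(\Delta),\qquad T(A):=\int_0^1DF_w(\Sigma_t)[\Sigma_tA\Sigma_t]\,dt .
\]
By \eqref{eq:C1} and \eqref{eq:DF},
\[
 \|T-L\|\le2rC_1+Z_w+C_1r/2\le3/(4\Lambda).
\]
Thus $\|T(A)\|\ge\|A\|/(4\Lambda)$ for all $A$. The map $T$ is self-adjoint, because in cases (T) and (M)
\[
 D\Psi(\Sigma,y)[\Sigma A\Sigma]=\chi\,\Sigma A\Sigma+\omega'(y^\top\Sigma^{-1}y)\,(y^\top Ay)\,yy^\top
 +1_{\rm(T)}\,\frac\chi q\langle\Sigma,A\rangle\Sigma .
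\]
Its eigenvalues have modulus at least $1/(4\Lambda)$, so the same lower bound holds in Frobenius norm. Since $\hS_w-\hS_*=\hS_w\Delta\hS_*$, we obtain
\[
 \|\hS_w-\hS_*\|_F\le C\|F_w(\hS_*)\|_F .
\]

For a pair $f=\{i,j\}$ let $a_f:=w_{ij}-w^*_{ij}$ and $\Psi_f:=1_{\EE_*}\Psi(\hS_*,X_i-X_j)$. Then $1_{\EE_*}F_w(\hS_*)=\sum_fa_f\Psi_f$. Both $\EE_*$ and $\hS_*$ are symmetric in the observations. So $\Ex\langle\Psi_f,\Psi_g\rangle=\kappa_m$ depends only on $m=\#(f\cap g)$. The row sums of $w-w^*$ vanish. Hence the sums of $a_fa_g$ over all $(f,g)$ with $m=2,1,0$ equal $|a|^2$, $-2|a|^2$ and $|a|^2$, respectively. Consequently,
\[
 \Ex\Bigl\|\sum_fa_f\Psi_f\Bigr\|_F^2=(\kappa_2-2\kappa_1+\kappa_0)|a|^2\le4\kappa_2|w-w^*|^2 .
\]
For an orthonormal basis $v_1,\dots,v_q$ we have $\|\Psi_{\{1,2\}}\|_F\le C\sum_ke_{v_k}(X_1-X_2)$. Thus $\kappa_2\le Cq^2$.

(b) Let $\EE:=\EE_{\bar w}\cap\EE_*$. The bound on its probability follows by conditioning on the permutations. Put $T_\ell:=1_{\EE_*}F_{w^{(\ell)}}(\hS_*)$. By \eqref{eq:stable},
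\[
 1_\EE\|\hS^{\rm pool}_d-\hS_*\|\le\frac{2\Lambda}d\Bigl\|\sum_\ell T_\ell\Bigr\| .
\]
Given the data, the $T_\ell$ are independent with mean $1_{\EE_*}F_*(\hS_*)=0$. On $\EE_*$ we have $Z_*\le1$ and $\|\hS_*-I\|\le2\Lambda Z_*$. So \eqref{eq:C1} gives $\|T_\ell\|\le C(Z_{w^{(\ell)}}+Z_*)$, and $\Ex\|T_\ell\|^2\le Cq/n$ by \eqref{eq:Z}.

For fixed symmetric matrices $A_\ell$ and independent random signs $\epsilon_\ell$, one has $\Ex\|\sum_\ell\epsilon_\ell A_\ell\|\le(2\log(2q)\sum_\ell\|A_\ell\|^2)^{1/2}$ (Tropp, 2015, Theorem~4.1.1). Conditional symmetrization now gives $\Ex\|\sum_\ell T_\ell\|\le C\sqrt{dq\log(q)/n}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:examples}]
Write $\bar A:=q^{-1}\tr(A)I$. In case (T),
\begin{equation}\label{eq:LT}
 L(A)=A-\Phi(A)+\bar A,\qquad\Phi(A):=q\,\Ex[(U^\top AU)UU^\top].
\end{equation}

(a) The vector $U$ is uniform on the sphere. Therefore $\|q(v^\top U)^2\|_{L^p}\le2p$ and $\Phi(A)=(2A+q\bar A)/(q+2)$. It follows that $K\le3$ and $L^{-1}(A)=(1+2/q)A-(2/q)\bar A$.

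(b) Here constants may depend on $\nu$ and the law of $R$. The standardized $Y$ is distributed as $\sigma_q(R_1^2+R_2^2)^{1/2}G$, with $\sigma_q>0$ and independent copies $R_1,R_2$ of $R$. Let $s:=|Y|^2$, so that $\Ex\omega(s)=1$. We have $\inf_q\sigma_q>0$, since otherwise $\omega(s)\to\infty$ in probability along a subsequence. Hence
\[
 \omega(s)\le CR_1^{-2}+Cq\,1_{[|G|^2<q/2]} .
\]
The last term has $L^p$-norm at most $Cqe^{-cq/p}\le Cp$. Together with $\omega(s)(v^\top Y)^2\le(\nu+q)(v^\top U)^2$, this bounds $K$.

The direction $U$ is uniform and independent of $s$. So $L$ multiplies matrices of trace zero by
\[
 1+\frac{2\Ex[s^2\omega'(s)]}{q(q+2)}\ \ge\ \frac q{q+2},
\]
where we used $-s^2\omega'\le\psi$ and $\Ex\psi(s)=q$. It multiplies $I$ by
\[
 1+q^{-1}\Ex[s^2\omega'(s)]-\Ex[s\omega'(s)]=1-\nu q^{-1}\operatorname{Var}(\omega(s)),
\]
where we used $\omega'=-\omega^2/(\nu+q)$ and $\psi=\nu+q-\nu\omega$. This factor tends to one as $q\to\infty$. Since $\Lambda$ is finite for each $q$, it is bounded.

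(c) Here constants depend on $b$. Let $\xi:=(V-V')/\sqrt2$ with an independent copy $V'$ of $V$. Its components are independent, symmetric and sub-Gaussian, with variance one and $\Ex\xi_k^4\ge2$. By sign symmetry, its Tyler matrix is diagonal. Rotations and scalar multiples of $Y$ do not affect $K$ or $\Lambda$. So we may assume that $Y_k=\sigma_k\xi_k$ with $\sigma_k>0$, $\sum_k\sigma_k^2=q$ and $\Ex U_k^2=1/q$.

By Cauchy--Schwarz, $(\Ex|Y_k|)^2\le\Ex U_k^2\,\Ex|Y|^2=1$. H\"older's inequality gives $\Ex|\xi_k|\ge c$, whence $\sigma_k\le C$. By Bernstein's inequality, the event $\mathcal G:=\{q/2\le|Y|^2\le2q\}$ has probability at least $1-2e^{-cq}$. Now
\[
 q(v^\top U)^2\le2(v^\top Y)^2+q1_{\mathcal G^c}
\]
shows that $K\le C$. Taking expectations for coordinate vectors $v$ also gives $\sigma_k\ge1/2$ for large $q$.

For unit vectors $a,a'$ with $x:=a^\top a'$, we have $\sum_k|a_ka_k'|\le1$ and $\max_k|a_ka_k'|\le(1+|x|)/2$. Therefore
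\[
 \Ex[(a^\top\xi)^2(a'^\top\xi)^2]=1+2x^2+\sum_k(\Ex\xi_k^4-3)(a_ka_k')^2
 \ge\frac{1-|x|}2+2x^2\ge\frac14 .
\]
For unit vectors $v,v'$, let $m\le m'$ be the ordered values of $(v^\top Y)^2$ and $(v'^\top Y)^2$. Then $c\le\Ex(mm')\le(\Ex m)^{1/2}(\Ex m'^3)^{1/2}$, so $\Ex m\ge c$. Since $\Ex(m1_{\mathcal G^c})\le Ce^{-cq}$, there is $\kappa=\kappa(b)>0$ such that, for large $q$,
\[
 \Ex\min\bigl(q(v^\top U)^2,\,q(v'^\top U)^2\bigr)\ge\Ex(m1_{\mathcal G})/2\ge\kappa .
\]

We finish with Dobrushin's contraction argument, which plays the role of the $\infty$-expansion condition of Lau and Ramachandran (2025). Let $\osc(A)$ be the difference of the extreme eigenvalues of $A$. The number $v^\top\Phi(A)v$ is the mean of $U^\top AU$ under the probability density $q(v^\top U)^2$. Any two of these densities share mass at least $\kappa$. So $\osc(\Phi(A))\le(1-\kappa)\osc(A)$. By \eqref{eq:LT}, $\osc(L(A))\ge\kappa\osc(A)$ and $\tr L(A)=\tr A$. Hence
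\[
 \|A\|\le\|\bar A\|+\osc(A)\le(1+2/\kappa)\|L(A)\| .\qedhere
\]
\end{proof}

\appendix
\section{Auxiliary results}
\label{sec:aux}

In this appendix all constants are universal. We use Bernstein's inequality in the following form. Let $\Delta_i$ be martingale differences with $\Ex(|\Delta_i|^k\mid\mathcal F_{i-1})\le(b_ik)^k$ for all $k\ge2$ and constants $b_i$. Then
\begin{equation}\label{eq:Bernstein}
 \Bigl\|\sum_i\Delta_i\Bigr\|_{L^p}\le C\Bigl(\sqrt p\,\Bigl(\sum_ib_i^2\Bigr)^{1/2}+p\max_ib_i\Bigr),\qquad p\ge1 .
\end{equation}
Indeed, the exponential series gives $\Ex(e^{t\Delta_i}\mid\mathcal F_{i-1})\le\exp(Cb_i^2t^2)$ for $|t|\le c/b_i$, and one integrates the resulting Chernoff bound.

\subsection{Sums over balanced designs}

The reduction to disjoint pairs in the next proof goes back to Hoeffding (1963). Ke (2026) uses edge colorings for the same purpose.

\begin{Lemma}\label{lem:linear}
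Let $f$ be an even function with values in the symmetric $m\times m$ matrices, and suppose that $(\Ex\|f(Y)\|_1^k)^{1/k}\le bk$ for all $k\ge1$. For every balanced design $w$ and $m\le p\le n$,
\[
 \Bigl(\Ex\Bigl\|\int f\,d(\hQ_w-Q)\Bigr\|_1^p\Bigr)^{1/p}\le Cb\sqrt{p/n}.
\]
\end{Lemma}

\begin{proof}
After doubling $b$, we may assume that $\Ex f(Y)=0$. By Birkhoff's theorem, $nw/2$ is a convex combination of permutation matrices, all with zero diagonal. So $\int f\,d\hQ_w$ is a convex combination of sums $n^{-1}\sum_if(X_i-X_{\pi(i)})$, where $\pi$ has no fixed points. Color the edges of each cycle of $\pi$ with three colors so that edges of equal color are disjoint. It then suffices to bound a sum $S=\sum_i\xi_i$ of at most $n$ independent copies of $f(Y)$.

First, $\Ex\|S\|_1\le(m\,\Ex\|S\|_F^2)^{1/2}\le2b\sqrt{mn}$. Second, as noted by Yurinskii (1976), the increments of the Doob martingale of $\|S\|_1$ are bounded by $\|\xi_i\|_1+\Ex\|\xi_i\|_1$. By \eqref{eq:Bernstein}, the $L^p$-norm of $\|S\|_1-\Ex\|S\|_1$ is at most $Cb(\sqrt{np}+p)$.
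\end{proof}

\subsection{Degenerate sums on weighted graphs}

We use the generalized H\"older inequality of Finner (1992). Let $X_1,\dots,X_n$ be independent, and let $g_k$ be a function of $(X_i)_{i\in f_k}$. If $p_k\ge1$ and $\sum_{k:\,i\in f_k}1/p_k\le1$ for every $i$, then $\Ex\prod_k|g_k|\le\prod_k\|g_k\|_{L^{p_k}}$.

\begin{Lemma}\label{lem:degenerate}
Let $X_1,\dots,X_n$ be independent. For $i<j$, let $h_{ij}$ be a real function of $(X_i,X_j)$ with $\Ex(h_{ij}\mid X_i)=\Ex(h_{ij}\mid X_j)=0$. Suppose that $\|h_{ij}\|_{L^k}\le a_{ij}k$ for all $k\ge1$, where the matrix $a$ is symmetric with zero diagonal. With $\alpha:=\max_i\sum_ja_{ij}$,
\[
 \Bigl\|\sum_{i<j}h_{ij}\Bigr\|_{L^p}\le C\bigl(\sqrt p\,\|a\|_F+p\,\alpha\bigr)\qquad\text{for all } p\ge1 .
\]
\end{Lemma}

\begin{proof}
It suffices to consider even integers $p$.

\textbf{Step 1: Comparison with an explicit sum.}
Take independent variables $\xi_i$ and $\eta_i$, $1\le i\le n$. Let $\xi_i$ be standard exponential, and let $\eta_i$ equal $2$ or $-1$ with probabilities $1/3$ and $2/3$. Then $\Ex\eta_i=0$ and $\Ex\eta_i^k\ge1$ for $k\ge2$. Put
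\[
 V:=\sum_{i<j}a_{ij}\eta_i\eta_j(\xi_i+\xi_j)=\sum_{i\ne j}a_{ij}\,\xi_i\eta_i\,\eta_j .
\]
We claim that
\begin{equation}\label{eq:compare}
 \Ex\Bigl(\sum_{i<j}h_{ij}\Bigr)^p\le e^{2p}\,\Ex V^p .
\end{equation}
Expand both powers and fix a sequence of pairs $\{i_k,j_k\}$, $1\le k\le p$. Let $m_i$ be the number of these pairs which contain $i$, so that $\sum_im_i=2p$. If some $m_i$ equals one, the corresponding terms on both sides vanish. Otherwise, Finner's inequality with $p_k=m_{i_k}+m_{j_k}$ gives
\[
 \Ex\prod_k|h_{i_kj_k}|\le\prod_ka_{i_kj_k}(m_{i_k}+m_{j_k}).
\]
On the other side, $\Ex\prod_i\eta_i^{m_i}\ge1$. The event that $\xi_i\ge m_i$ for all $i$ has probability $e^{-2p}$, so
\[
 \Ex\prod_k(\xi_{i_k}+\xi_{j_k})\ge e^{-2p}\prod_k(m_{i_k}+m_{j_k}).
\]
Thus \eqref{eq:compare} holds term by term.

\textbf{Step 2: Moments of $V$.}
For $S\subset\{1,\dots,n\}$ put
\[
 V_S:=\sum_{i\in S}\xi_i\eta_i\,u_i,\qquad u_i:=\sum_{j\notin S}a_{ij}\eta_j .
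\]
Then $V$ is four times the average of $V_S$ over all subsets $S$, so it suffices to bound $V_S$. Condition on $(\eta_j)_{j\notin S}$. Since $|u_i|\le2\alpha$, inequality \eqref{eq:Bernstein} bounds the conditional $L^p$-norm of $V_S$ by $C(\sqrt p\,|u|+p\alpha)$, where $u=(u_i)_{i\in S}$.

For any matrix $M$, the $L^p$-norm of $|M\eta|$ is at most $C(\|M\|_F+\sqrt p\,\|M\|)$; see Rudelson and Vershynin (2013, Theorem~2.1). Applied to a submatrix of $a$, and combined with $\|a\|\le\alpha$, this bounds the $L^p$-norm of $|u|$ by $C(\|a\|_F+\sqrt p\,\alpha)$. The lemma follows.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Davidson, K.R. and Szarek, S.J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces I}, 317--366. North-Holland.

de Jong, P. (1987). A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75, 261--277.

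D\"umbgen, L. (1998). On Tyler's $M$-functional of scatter in high dimension. \emph{Ann. Inst. Statist. Math.} 50, 471--491.

D\"umbgen, L. and Nordhausen, K. (2024). Approximating symmetrized estimators of scatter via balanced incomplete $U$-statistics. \emph{Ann. Inst. Statist. Math.} 76, 185--207. Theorem numbers refer to arXiv:2208.09426.

D\"umbgen, L., Pauly, M. and Schweizer, T. (2015). $M$-functionals of multivariate scatter. \emph{Stat. Surv.} 9, 32--105.

Finner, H. (1992). A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1893--1901.

Franks, C. and Moitra, A. (2020). Rigorous guarantees for Tyler's M-estimator via quantum expansion. \emph{Proc. Mach. Learn. Res.} 125.

Gin\'e, E., Lata{\l}a, R. and Zinn, J. (2000). Exponential and moment inequalities for $U$-statistics. In \emph{High Dimensional Probability II}, 13--38. Birkh\"auser.

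Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

Ke, Z.T. (2026). Concentration inequalities for incomplete U-statistics over arbitrary sampling graphs. arXiv:2607.17048.

Kent, J.T., Tyler, D.E. and Vardi, Y. (1994). A curious likelihood identity for the multivariate $t$-distribution. \emph{Comm. Statist. Simulation Comput.} 23, 441--453.

Lau, L.C. and Ramachandran, A. (2025). Optimal bounds for Tyler's M-estimator for elliptical distributions. arXiv:2510.13751.

Maurer, A. (2022). Exponential finite sample bounds for incomplete U-statistics. arXiv:2207.03136.

Miettinen, J., Nordhausen, K., Taskinen, S. and Tyler, D.E. (2016). On the computation of symmetrized M-estimators of scatter. In \emph{Recent Advances in Robust Statistics}, 151--167. Springer.

Romanov, E., Kur, G. and Nadler, B. (2023). Tyler's and Maronna's M-estimators: non-asymptotic concentration results. \emph{J. Multivariate Anal.} 196. arXiv:2206.10167.

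Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18, no.~82.

Sirki\"a, S., Taskinen, S. and Oja, H. (2007). Symmetrised M-estimators of multivariate scatter. \emph{J. Multivariate Anal.} 98, 1611--1629.

Tropp, J.A. (2015). An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 1--230.

Tyler, D.E. (1987). A distribution-free $M$-estimator of multivariate scatter. \emph{Ann. Statist.} 15, 234--251.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Yurinskii, V.V. (1976). Exponential inequalities for sums of random vectors. \emph{J. Multivariate Anal.} 6, 473--499.

Zhang, T., Cheng, X. and Singer, A. (2016). Mar\v{c}enko--Pastur law for Tyler's M-estimator. \emph{J. Multivariate Anal.} 149, 114--123.

\endgroup

\end{document}
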